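\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\tr{{\rm Tr}}
\def\la{\langle}
\def\ra{\rangle}
\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\ux{{\underline{x}}}
\def\frH{{\mathfrak H}}
\def\frh{{\mathfrak h}}
\def\cH{{\mathcal H}}
\def\cD{{\mathcal D}}
\def\cW{{\mathcal W}}

\title[Derivation of the GP hierarchy by a modified norm]
{Derivation of the Gross-Pitaevskii hierarchy in strong topology by a modified norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of T. Chen and Taliaferro that the marginals of a bosonic $N$-body Schr\"odinger evolution in $\R^3$ converge strongly in $\cH^1_\xi$ to a solution of the cubic GP hierarchy. The proof uses no iterated Duhamel expansion, boardgame argument or de Finetti theorem. Instead, we put an equivalent Hilbert norm on $k$-particle kernels which decreases along the free evolution, at a rate that controls the interaction. One differential inequality then gives a stability estimate for the BBGKY hierarchy, uniformly in $N$. The same estimate yields uniqueness in their global well-posedness theorem, and the derivation on arbitrary time intervals.
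\end{abstract}
\maketitle

\section{Introduction}

In the mean field limit of a Bose gas with short range interactions, the BBGKY hierarchy for the marginal density matrices formally turns into the Gross-Pitaevskii (GP) hierarchy. T. Chen and Taliaferro \cite{CT} proved that in $\R^3$ this limit holds in the strong topology of the energy space $\cH^1_\xi$. Their initial data need not be factorized, or of finite rank.

In this paper, we give a simpler proof of their theorem. The difficulty is that the $k$-th equation of the hierarchy is coupled to the next one by $k$ terms, which are bounded uniformly in $N$ only after integration in time. Iterating Duhamel's formula therefore produces factorially many terms, and these have to be regrouped by a combinatorial argument. We avoid the iteration altogether, and differentiate a suitable norm in time.

\subsection{The Model and Background}

Let $V\in\mathcal S(\R^3)$ be radial and nonnegative. As in \cite{CT}, we normalize the coupling constant by $\int V=1$, and take $0<\beta<\frac14$. With $V_N(x)=N^{3\beta}V(N^\beta x)$, we consider permutation symmetric solutions $\Phi_N(t)\in L^2(\R^{3N})$ of
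\begin{equation}\label{schr}
 i\partial_t\Phi_N=H_N\Phi_N,\qquad
 H_N=-\sum_{j=1}^N\Delta_{x_j}+\frac1N\sum_{i<j}V_N(x_i-x_j).
\end{equation}

\subsubsection{BBGKY hierarchy}
Write $\ux_k=(x_1,\dots,x_k)$. The marginals
\[
 \gamma_{\Phi_N}^{(k)}(t,\ux_k;\ux_k')
 =\int_{\R^{3(N-k)}}\Phi_N(t,\ux_k,y)\overline{\Phi_N(t,\ux_k',y)}\,dy
\]
form a sequence $\Gamma^{\Phi_N}=(\gamma^{(1)}_{\Phi_N},\dots,\gamma^{(N)}_{\Phi_N},0,\dots)$. Let $\cD$ act on the $k$-th component of a sequence as $i\partial_t+\Delta_{\ux_k}-\Delta_{\ux_k'}$. Then $\Gamma^{\Phi_N}$ solves the BBGKY hierarchy $\cD\Gamma=B_N\Gamma$, where
\begin{equation}\label{BN}
 (B_N\Gamma)^{(k)}=\frac{N-k}{N}\sum_{j=1}^k
 \big(B^+_{N;j;k+1}-B^-_{N;j;k+1}\big)\gamma^{(k+1)}
 +\frac1N\sum_{i<j\le k}v_{ij}\gamma^{(k)}
\end{equation}
for $k\le N$, and $(B_N\Gamma)^{(k)}=0$ for $k>N$. Here $v_{ij}=V_N(x_i-x_j)-V_N(x_i'-x_j')$,
\[
 (B^+_{N;j;k+1}g)(\ux_k;\ux_k')=\int V_N(x_j-y)\,g(\ux_k,y;\ux_k',y)\,dy,
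\]
and $B^-_{N;j;k+1}$ is defined with $V_N(x_j'-y)$ in place of $V_N(x_j-y)$.

\subsubsection{GP hierarchy}
Replacing $V_N$ by the delta function in the last formula gives operators $B^\pm_{j;k+1}$. The cubic defocusing GP hierarchy is
\begin{equation}\label{GP}
 \cD\Gamma=B\Gamma,\qquad B=B^+-B^-,\qquad
 (B^\pm\Gamma)^{(k)}=\sum_{j=1}^kB^\pm_{j;k+1}\gamma^{(k+1)}.
\end{equation}
Let $S^{(k)}=\prod_{j\le k}\la\nabla_{x_j}\ra\la\nabla_{x_j'}\ra$. Following \cite{CP1,CT}, we denote by $\cH^1_\xi$ and $\frH^1_\xi$ the spaces of sequences of symmetric kernels with the norms
\[
 \|\Gamma\|_{\cH^1_\xi}=\sum_{k\ge1}\xi^k\|S^{(k)}\gamma^{(k)}\|_{L^2},
 \qquad
 \|\Gamma\|_{\frH^1_\xi}=\sum_{k\ge1}\xi^k\,\tr|S^{(k)}\gamma^{(k)}|.
\]

\subsubsection{Earlier derivations}
The use of hierarchies for quantum mean field limits goes back to Spohn \cite{Sp}. Erd\H os, Schlein and Yau \cite{ESY} derived \eqref{GP} as a weak-* limit, and proved uniqueness with Feynman graphs. Klainerman and Machedon \cite{KM} proved a conditional uniqueness theorem by combining a space-time estimate with their boardgame argument.

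On this basis, T. Chen and Pavlovi\'c developed the Cauchy theory in $\cH^1_\xi$ \cite{CP1,CP2}, and obtained strong convergence for data with slightly more than one derivative \cite{CP3}. The extra regularity was removed in \cite{CT}, whose proof imports the boardgame estimates and the existence theory from \cite{CP2,CP3}. Later, X. Chen and Holmer \cite{CH} obtained a rate of convergence in these norms for $\beta<\frac25$, when the limiting data are mixtures of normalized product states. Their proof also expands the hierarchy and uses the boardgame. We do not address rates, or $\beta\ge\frac14$.

Uniqueness for \eqref{GP} has further proofs based on the quantum de Finetti theorem. T. Chen, Hainzl, Pavlovi\'c and Seiringer \cite{CHPS} combine it with the boardgame, while Ammari, Liard and Rouffort \cite{ALR} use Liouville equations in infinite dimensions. These results identify weak limits, but do not by themselves give the strong limits of \cite{CT}.

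\subsubsection{Energy methods for hierarchies}
For interacting diffusions, Lacker \cite{La} and Bresch, Jabin and Soler \cite{BJS} close hierarchy estimates with the dissipation supplied by the noise. Wang \cite{Wa} absorbs the dissipation of the next level by taking a weighted sum over levels, as we will. Miller \cite{Mi} uses an adapted inner product in each particle for the Boltzmann hierarchy near equilibrium. Close in spirit to our argument, Nam and Nguyen \cite{NN} use Morawetz multipliers, summed over pairs of particles, to gain integrability in a classical cumulant hierarchy; their uniqueness proof uses a Dyson series.

Two further devices used below are classical. The operator \eqref{Qdef}, which turns a space-time estimate into a positive commutator, comes from Kato's theory of smooth operators \cite{Ka}, and is similar in purpose to Glimm's interaction potential and Doi's gauge transformation. The shrinking weight $\rho(t)$ comes from abstract Cauchy-Kovalevskaya theory. What appears to be new is the tensor product norm \eqref{Wdef}, and its use in place of the boardgame.

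\subsection{Outline of the Proof}

\begin{itemize}
\item \underline{\em A modified norm:}
We group the particles into fixed pairs, and attach to each pair a weight between $1$ and $2$ that measures its future interaction. Under the free flow, each of the $\lfloor k/2\rfloor$ pairs dissipates. By symmetry, this compensates for the number of interaction terms. The result is Proposition \ref{stab}.

\item \underline{\em Derivation in $\cH^1_\xi$:}
As in \cite{CP3,CT}, we compare the marginals to a truncated BBGKY solution, and the latter to a truncated GP solution. Both comparisons are applications of Proposition \ref{stab}. They show that the marginals are Cauchy, so no separate existence theory for \eqref{GP} is needed.

\item \underline{\em Other ingredients:}
We need the space-time estimate of \cite{KM} for two free particles, and an energy estimate of the type found in \cite{EESY,ESY}. We include short proofs of both. Thus the derivation relies only on textbook facts.
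\end{itemize}

\section{Statement of Main Theorems}

Let $P_{\le K}\Gamma=(\gamma^{(1)},\dots,\gamma^{(K)},0,\dots)$. Below, $c_0>0$ is the absolute constant defined in \eqref{const}. The first theorem contains \cite[Theorem 2.1]{CT}.

\begin{thm}\label{main}
Let $\Phi_N$ solve \eqref{schr}, with $\|\Phi_N(0)\|_{L^2}=1$ and
\begin{equation}\label{energy}
 \la\Phi_N(0),H_N^k\Phi_N(0)\ra\le C_0^kN^k\qquad\text{for all }k\le N.
\end{equation}
Assume that $\Gamma^{\Phi_N}(0)\to\Gamma_0$ in $\cH^1_{\xi'}$ for some $0<\xi'<1$. Let
\[
 0<\xi\le\xi'/4,\qquad 0<T\le c_0(\xi')^2,\qquad
 K(N)\to\infty,\qquad K(N)=o(N^{1-4\beta}).
\]
Then there is a solution $\Gamma\in C([0,T],\cH^1_\xi)$ of \eqref{GP} with $\Gamma(0)=\Gamma_0$ such that, as $N\to\infty$,
\begin{align}
 P_{\le K(N)}\Gamma^{\Phi_N}&\to\Gamma
   &&\text{in }L^\infty_{t\in[0,T]}\cH^1_\xi,\label{lim1}\\
 B_NP_{\le K(N)}\Gamma^{\Phi_N}&\to B\Gamma
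   &&\text{in }L^2_{t\in[0,T]}\cH^1_\xi.\label{lim2}
\end{align}
Moreover, $\gamma^{(k)}(t)\ge0$ and $\tr\,S^{(k)}\gamma^{(k)}(t)\le A^k$ for all $k$ and $t\in[0,T]$, where $A=4(1+C_0)^2$.
\end{thm}

The second theorem is \cite[Theorem 2.3]{CT}. Let $\cW^1_\xi(\R)$ be the space of $\Gamma\in C(\R,\cH^1_\xi)$ with $B^\pm\Gamma\in L^2_{loc}(\R,\cH^1_\xi)$.

\begin{thm}\label{gwp}
Let $\mu$ be a Borel probability measure on the closed unit ball of $L^2(\R^3)$, and let $\gamma_0^{(k)}=\int(|\phi\ra\la\phi|)^{\otimes k}d\mu(\phi)$. Assume that $\Gamma_0\in\frH^1_{\xi'}$ for some $0<\xi'<1$. If $\xi_1>0$ is small enough, depending only on $\xi'$, then \eqref{GP} has exactly one solution $\Gamma\in\cW^1_{\xi_1}(\R)$ with $\Gamma(0)=\Gamma_0$. For all $t\in\R$, it is positive semidefinite and satisfies
$\|\Gamma(t)\|_{\cH^1_{\xi_1}}\le\|\Gamma_0\|_{\frH^1_{\xi'}}$.
\end{thm}

\subsection{Remarks}
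\begin{itemize}
\item In \cite{CT}, one has $\frac12b_1\log N\le K(N)\le b_1\log N$ with $b_1$ small, and $T$ is small in terms of $\xi$. Theorem \ref{main} allows every $b_1>0$ and every $T\le c_0\xi^2$. The admissible $\xi$, $T$ and $K(N)$ do not depend on $C_0$.

\item The assumption $\Gamma_0\in\frH^1_{\xi'}$, made in \cite{CT} just before the statement of their theorem, is not needed. The last assertion of Theorem \ref{main} shows that $\Gamma_0\in\frH^1_\eta$ for all $\eta<1/A$ in any case.

\item For $\xi\le1/(8A)$, the time $T$ may be arbitrary; see Section \ref{sec-global}.
\end{itemize}

\section{Notations and Basic Bounds for the GP and BBGKY Hierarchy}

Let $\frh_k$ be the Hilbert space of $k$-particle kernels with the norm $\|g\|=\|S^{(k)}g\|_{L^2}$. Inner products of kernels, and adjoints of operators acting on kernels, refer to these spaces. We have $\frh_k=\frh_1^{\otimes k}$, and we call the $j$-th factor, with variables $(x_j,x_j')$, the $j$-th {\em slot}. The free evolution $U(t)=e^{it(\Delta_{\ux_k}-\Delta_{\ux_k'})}$ acts unitarily on each slot.

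We call a kernel {\em symmetric} if it is invariant under permutations of the slots. This property is preserved by $U$, $B_N$ and $B$. In \cite{CT}, density matrices are also required to be hermitean, and symmetric in $\ux_k$ and $\ux_k'$ separately. The solutions we construct have these properties, being limits or averages of kernels that have them.

For $I=[t_0,t_1]$, let $X_k(I)$ be the Banach space of functions
\begin{equation}\label{duh}
 \theta(t)=U(t-t_0)g-i\int_{t_0}^tU(t-s)f(s)\,ds,
 \qquad g\in\frh_k,\quad f\in L^2_I\frh_k,
\end{equation}
with the norm $\|g\|+\|f\|_{L^2_I\frh_k}$. Thus $g=\theta(t_0)$ and $f=\cD\theta$. We write $\Theta\in X(I)$ if every component $\theta^{(k)}$ is symmetric and lies in $X_k(I)$.

\subsection{The GP hierarchy}

The operators $B^\pm_{j;k+1}$ are well defined on kernels with compact Fourier support. For such $g\in\frh_2$, the estimate of Klainerman and Machedon reads
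\begin{equation}\label{KM}
 \|B^\pm_{1;2}U(t)g\|_{L^2_{t\in\R}\frh_1}\le C_{KM}\|g\|.
\end{equation}
It is proved in Appendix \ref{app}. Tensoring with the identity gives the same bound for $B^\pm_{j;k+1}$.

For general kernels, $B^\pm_{j;k+1}\theta$ means the distributional limit of $B^\pm_{j;k+1}\Pi_R\theta$ as $R\to\infty$, where $\Pi_R$ restricts each frequency to the ball of radius $R$. If $\theta\in X_{k+1}(I)$, then $\Pi_R\theta\to\theta$ in $X_{k+1}(I)$. By \eqref{duh}, \eqref{KM} and Minkowski's inequality, the limit therefore exists in $L^2_I\frh_k$, and
\begin{equation}\label{Bcont}
 B^\pm_{j;k+1}:X_{k+1}(I)\to L^2_I\frh_k\quad\text{is bounded.}
\end{equation}
A solution of \eqref{GP} on $I$ is a sequence $\Gamma\in X(I)$ with $\cD\Gamma=B\Gamma$. This is the usual integral form of the hierarchy.

\subsection{The BBGKY hierarchy}

At fixed time, crude bounds will suffice.

\begin{lemma}\label{crude}
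There is a constant $C_V\ge1$ such that the following operators have norm at most $\Lambda_N:=C_VN^{4\beta}$.
\begin{enumerate}
\item[(a)] Multiplication by $V_N(x_1-x_2)$, with respect to either of the norms $\|\la\nabla_{x_1}\ra f\|_{L^2}$ and $\|\la\nabla_{x_1}\ra\la\nabla_{x_2}\ra f\|_{L^2}$.
\item[(b)] $B^\pm_{N;j;k+1}:\frh_{k+1}\to\frh_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), use the Leibniz rule, H\"older's inequality, the embedding $H^1\subset L^6$ in $x_1$, and
$\|V_N\|_{L^\infty}+\|\nabla V_N\|_{L^\infty}+\|\nabla^2V_N\|_{L^3}\le CN^{4\beta}$.

For (b), take Fourier transforms, with the opposite sign in the primed variables. Then $B^+_{N;1;2}g$ becomes a constant multiple of
$\iint\widehat{V_N}(u)\,\widehat g(p-u,q+u;p',q)\,dq\,du$.
By Cauchy-Schwarz,
\[
 \|B^+_{N;1;2}\|^2\le C\sup_p\iint
 \frac{\la p\ra^2|\widehat{V_N}(u)|^2\,dq\,du}{\la p-u\ra^2\la q+u\ra^2\la q\ra^2}
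 \le C\|V_N\|_{H^1}^2\le CN^{5\beta}.
\]
The same argument applies to $B^-_{N;1;2}$, and the other slots play no role.
\end{proof}

From now on, let $b=B^+_{N;1;2}-B^-_{N;1;2}$. For each $N$, this is a bounded operator from $\frh_2$ to $\frh_1$.

\begin{lemma}\label{consist}
With $\kappa=\max\{1,4C_{KM}^2\}$, we have
\begin{equation}\label{smooth}
 \int_\R\|bU(t)g\|^2dt\le\kappa\|g\|^2\qquad\text{for all }g\in\frh_2\text{ and all }N.
\end{equation}
If $\Theta\in X(I)$ has finitely many nonzero components, then $B_N\Theta\to B\Theta$ in $L^2_I\cH^1_\zeta$ as $N\to\infty$, for every $\zeta>0$.
\end{lemma}

\begin{proof}
Let $\tau_y$ translate both $x_{k+1}$ and $x_{k+1}'$ by $y$, and let $M_N=\int V_N(y)\tau_y\,dy$. Then
\[
 B^\pm_{N;j;k+1}=B^\pm_{j;k+1}M_N.
\]
The operator $M_N$ is a contraction on $\frh_{k+1}$ that commutes with $U(t)$ and $\Pi_R$, so \eqref{KM} gives \eqref{smooth}. Since $V_N$ is an approximate identity, $M_N\to1$ strongly on $\frh_{k+1}$, and hence on $X_{k+1}(I)$. By \eqref{Bcont}, the first term of \eqref{BN}, applied to $\Theta$, converges to $(B\Theta)^{(k)}$. For fixed $k$, the second term is $O(\Lambda_N/N)$, which tends to zero.
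\end{proof}

\subsection{Constants}
We set
\begin{equation}\label{const}
 c_0=\frac1{44\kappa},\qquad L=L(N)=\Big\lfloor\frac N{4\Lambda_N}\Big\rfloor.
\end{equation}
Thus $L$ is of order $N^{1-4\beta}$. We always take $N$ so large that $L\ge1$. Then $L\le N/4$ and $2(L+1)\le N$. Constants denoted by $C$ never depend on $N$ or on a truncation level.

\section{Derivation of GP from BBGKY hierarchy}

\subsection{Stability of the BBGKY hierarchy in $\cH^1_\xi$}

The following estimate is the core of the paper.

\begin{prop}\label{stab}
Let $0<\zeta<1$, and let $I=[t_0,t_1]$ have length at most $c_0\zeta^2$. Let $\Theta\in X(I)$ satisfy $\theta^{(k)}=0$ for $k>L$, and set $F=(\cD-B_N)\Theta$. Then, for every $K\in\N$,
\[
 \|\Theta\|_{L^\infty_I\cH^1_{\zeta/4}}
 +\|B_NP_{\le K}\Theta\|_{L^2_I\cH^1_{\zeta/4}}
 \le C_\zeta\Big(\|\Theta(t_0)\|_{\cH^1_\zeta}+\|F\|_{L^2_I\cH^1_\zeta}\Big),
\]
where $C_\zeta$ depends only on $\zeta$.
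\end{prop}

\begin{proof}
{\em Step 1: The modified norm.}
Define an operator on $\frh_2$ by
\begin{equation}\label{Qdef}
 Q=\frac1\kappa\int_0^\infty U(-s)\,b^*b\,U(s)\,ds,
\end{equation}
in the sense of quadratic forms. By \eqref{smooth}, $0\le Q\le1$. The operator $U(-t)QU(t)$ is given by the same integral over $[t,\infty)$. Since $b$ is bounded, it is strongly continuously differentiable, with
\begin{equation}\label{Qder}
 \frac d{dt}\,U(-t)QU(t)=-\frac1\kappa\,U(-t)\,b^*b\,U(t).
\end{equation}
Let subscripts indicate the slots on which an operator acts. On $\frh_k$, define
\begin{equation}\label{Wdef}
 W_k=\prod_{\ell=1}^{\lfloor k/2\rfloor}(1+Q)_{2\ell-1,2\ell},
 \qquad |g|_W^2=\la g,W_kg\ra.
\end{equation}
The factors commute and lie between $1$ and $2$, so
\begin{equation}\label{equiv}
 \|g\|^2\le|g|_W^2\le2^k\|g\|^2.
\end{equation}
We set $E_k(t)=|\theta^{(k)}(t)|_W^2$, $G_1=0$, and
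\[
 G_k(t)=\Big\la\theta^{(k)},\,(b^*b)_{1,2}
 \prod_{\ell=2}^{\lfloor k/2\rfloor}(1+Q)_{2\ell-1,2\ell}\;\theta^{(k)}\Big\ra\ge0,
 \qquad k\ge2.
\]
Write $E_k=\la\tilde\theta,U(-t)W_kU(t)\tilde\theta\ra$, where $\tilde\theta=U(-t)\theta^{(k)}$ is absolutely continuous, and differentiate. By \eqref{Qder} and the symmetry of $\theta^{(k)}$, each factor of $W_k$ contributes $-G_k/\kappa$. Hence, almost everywhere,
\begin{equation}\label{Eder}
 E_k'\le-\frac{\lfloor k/2\rfloor}{\kappa}\,G_k+2\sqrt{E_k}\,|\cD\theta^{(k)}|_W.
\end{equation}

{\em Step 2: The interaction.}
We claim that for all $k\le L$ and all $K$,
\begin{equation}\label{inter}
 |(B_NP_{\le K}\Theta)^{(k)}|_W\le k\big(\sqrt{2G_{k+1}}+\sqrt{E_k}\,\big).
\end{equation}
Fix $j\le k$, and obtain $W'$ from $W_k$ by deleting the factor that acts on slot $j$, if there is one. Then $W_k\le2W'$, and so
\[
 \big|(B^+_{N;j;k+1}-B^-_{N;j;k+1})\theta^{(k+1)}\big|_W^2
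 \le2\big\la\theta^{(k+1)},(b^*b)_{j,k+1}W'\theta^{(k+1)}\big\ra
 \le2G_{k+1}.
\]
To see the last inequality, note that the factors of $W'$ act on disjoint pairs in $\{1,\dots,k\}\setminus\{j\}$. There are thus at most $\lfloor(k-1)/2\rfloor$ of them, which is the number of factors $1+Q$ in $G_{k+1}$. Now relabel the slots, and use $1+Q\ge1$.

Similarly, obtain $W''$ from $W_k$ by deleting the factors that act on slot $i$ or $j$. Then $W''\le W_k\le4W''$, and $W''$ and $v_{ij}$ act on different slots. By Lemma \ref{crude}(a), $|v_{ij}\theta^{(k)}|_W\le4\Lambda_N\sqrt{E_k}$. The second term of \eqref{BN} is therefore bounded by $2k^2\Lambda_NN^{-1}\sqrt{E_k}\le k\sqrt{E_k}$. As $P_{\le K}$ only removes terms, \eqref{inter} follows.

{\em Step 3: Summation over $k$.}
Insert $\cD\theta^{(k)}=(B_N\Theta)^{(k)}+f^{(k)}$ into \eqref{Eder}, and apply \eqref{inter} with $K=L$. For any $\rho>0$, we have $2\sqrt{2E_kG_{k+1}}\le\frac\rho{4\kappa}G_{k+1}+\frac{8\kappa}\rho E_k$. This gives
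\begin{equation}\label{ode}
 E_k'\le-\frac{k-1}{2\kappa}\,G_k+\frac{k\rho}{4\kappa}\,G_{k+1}
 +k\Big(\frac{8\kappa}\rho+3\Big)E_k+|f^{(k)}|_W^2.
\end{equation}
Choose $\rho(t)=\frac12\zeta^2-11\kappa(t-t_0)$, which stays in $[\frac14\zeta^2,\frac12\zeta^2]$ on $I$. Multiply \eqref{ode} by $\rho^k$ and sum over $k\le L$, recalling that $G_{L+1}=0$:
\begin{align*}
 &\frac d{dt}\sum_k\rho^kE_k+\frac1{4\kappa}\sum_kk\rho^{k+1}G_{k+1}\\
 &\qquad\le(\rho'+8\kappa+3\rho)\sum_kk\rho^{k-1}E_k+\sum_k\rho^k|f^{(k)}|_W^2
 \;\le\;\|F(t)\|_{\cH^1_\zeta}^2.
\end{align*}
In the last step we used $\rho'+8\kappa+3\rho\le0$, \eqref{equiv} and $2\rho\le\zeta^2$. Likewise, $\sum_k\rho^kE_k\le\|\Theta(t_0)\|^2_{\cH^1_\zeta}$ at $t=t_0$. Let $M=\|\Theta(t_0)\|_{\cH^1_\zeta}+\|F\|_{L^2_I\cH^1_\zeta}$. Integrating in time and using $\rho\ge\zeta^2/4$, we obtain
\[
 \sup_I\sqrt{E_k}\le(2/\zeta)^kM,\qquad
 \|\sqrt{G_{k+1}}\|_{L^2(I)}\le2\sqrt\kappa\,(2/\zeta)^{k+1}M.
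\]
The proposition follows from \eqref{equiv} and \eqref{inter}, upon multiplying by $(\zeta/4)^k$ and summing over $k$.
\end{proof}

\subsection{From truncated BBGKY to truncated GP hierarchy}

For the rest of this section, we assume the hypotheses of Theorem \ref{main}, and write $I=[0,T]$ and $K=K(N)$.

By Lemma \ref{crude}, $B_N$ is a bounded operator on symmetric sequences of length $L$. Hence $\cD\Gamma=B_N\Gamma$ has a solution $\Gamma_N^L\in X(I)$ of length $L$ with initial data $P_{\le L}\Gamma^{\Phi_N}(0)$.

For fixed $J\in\N$, there is also a solution $\Gamma^J\in X(I)$ of \eqref{GP} of length $J$ with initial data $P_{\le J}\Gamma_0$. Its $J$-th component is $U(t)\gamma_0^{(J)}$, and the lower ones are defined successively by \eqref{duh} and \eqref{Bcont}.

\begin{prop}\label{compare1}
For every $J$,
\begin{multline*}
 \limsup_{N\to\infty}\Big(\|P_{\le K}\Gamma_N^L-\Gamma^J\|_{L^\infty_I\cH^1_\xi}
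 +\|B_NP_{\le K}\Gamma_N^L-B\Gamma^J\|_{L^2_I\cH^1_\xi}\Big)\\
 \le C_{\xi'}\|\Gamma_0-P_{\le J}\Gamma_0\|_{\cH^1_{\xi'}}.
\end{multline*}
\end{prop}

\begin{proof}
For large $N$, we have $J\le K\le L$. Apply Proposition \ref{stab} with $\zeta=\xi'$ to $\Theta=\Gamma_N^L-\Gamma^J$. The initial value $\Theta(0)$ tends to $\Gamma_0-P_{\le J}\Gamma_0$ in $\cH^1_{\xi'}$. The source $F=(B_N-B)\Gamma^J$ tends to zero in $L^2_I\cH^1_{\xi'}$, by Lemma \ref{consist}. The two differences to be estimated are $P_{\le K}\Theta$ and $B_NP_{\le K}\Theta+F$.
\end{proof}

\subsection{Comparison of $\Gamma^{\Phi_N}$ and $\Gamma_N^L$}

We first prove a version of the energy estimate of \cite{EESY,ESY} that is uniform in $k\le L+1$.

\begin{lemma}\label{apriori}
For $k\le L+1$ and $t\in\R$,
\[
 \|\gamma^{(k)}_{\Phi_N}(t)\|\le\tr\,S^{(k)}\gamma^{(k)}_{\Phi_N}(t)\le A^k.
\]
Moreover, $P_{\le L}\Gamma^{\Phi_N}\in X(I)$.
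\end{lemma}

\begin{proof}
Let $R_k=\prod_{j\le k}(1-\Delta_{x_j})$, $\|\psi\|_{(k)}^2=\la\psi,R_k\psi\ra_{L^2}$, and
\[
 h=1+\frac{H_N}N=\frac1N\sum_j(1-\Delta_{x_j})+\frac1{N^2}\sum_{i<j}V_N(x_i-x_j).
\]
Let $\psi$ be a symmetric Schwartz function, and let $0\le k\le L$. In $\la R_k\psi,h\psi\ra_{L^2}$, the kinetic terms with $j\le k$ and the potential terms with $k<i<j$ are nonnegative. There are at most $kN$ other potential terms, and Lemma \ref{crude}(a) applies to each. Since $\|\psi\|_{(k)}\le\|\psi\|_{(k+1)}$, we get
\begin{align*}
 \|\psi\|_{(k+1)}\|h\psi\|_{(k)}
 &\ge{\rm Re}\,\la R_k\psi,h\psi\ra_{L^2}\\
 &\ge\frac{N-k}N\|\psi\|_{(k+1)}^2-\frac{k\Lambda_N}N\|\psi\|_{(k)}^2
 \;\ge\;\frac12\|\psi\|_{(k+1)}^2.
\end{align*}
As $h\psi$ is again symmetric and Schwartz, induction gives
\begin{equation}\label{hk}
 \|\psi\|_{(k)}\le2^k\|h^k\psi\|_{L^2},\qquad k\le L+1.
\end{equation}
All derivatives of $V_N$ are bounded, so the domain of $h^k$ is $H^{2k}(\R^{3N})$. By density, \eqref{hk} holds for all symmetric $\psi$ in this domain. Since $2k\le N$, \eqref{energy} and the binomial formula yield
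\[
 \tr\,S^{(k)}\gamma^{(k)}_{\Phi_N}(t)=\|\Phi_N(t)\|_{(k)}^2
 \le4^k\|h^k\Phi_N(0)\|_{L^2}^2\le4^k(1+C_0)^{2k}.
\]
The Hilbert-Schmidt norm of a nonnegative operator is at most its trace, which proves the first claim.

By \eqref{hk}, $\gamma^{(k)}_{\Phi_N}$ is continuous in $t$ with values in $\frh_k$ for $k\le L+1$. The BBGKY hierarchy and Lemma \ref{crude} then show that it lies in $X_k(I)$ for $k\le L$.
\end{proof}

\begin{prop}\label{compare2}
Let $\Omega_N=P_{\le L}\Gamma^{\Phi_N}-\Gamma_N^L$. Then $P_{\le K}\Omega_N$ and $B_NP_{\le K}\Omega_N$ tend to zero in $L^\infty_I\cH^1_\xi$.
\end{prop}

\begin{proof}
Let $\zeta=\min\{\xi'/16,1/(8A)\}$. By Lemma \ref{apriori}, and by Proposition \ref{stab} applied to $\Gamma_N^L$ with the parameter $\xi'$, the sequence $\Omega_N$ is bounded in $L^\infty_I\cH^1_{4\zeta}$. Cauchy-Schwarz in $k$ gives
\begin{equation}\label{interp}
 \|\Omega_N(t)\|_{\cH^1_\zeta}^2
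 \le\|\Omega_N(t)\|_{\cH^1_{4\zeta}}\|\Omega_N(t)\|_{\cH^1_{\zeta/4}}
 \le C\|\Omega_N(t)\|_{\cH^1_{\zeta/4}}.
\end{equation}
The only nonzero component of $(\cD-B_N)\Omega_N$ is the $L$-th, which is the term of \eqref{BN} containing $\gamma_{\Phi_N}^{(L+1)}$. By Lemmas \ref{crude}(b) and \ref{apriori},
\[
 \|(\cD-B_N)\Omega_N(t)\|_{\cH^1_\zeta}\le2L\Lambda_N\,\zeta^LA^{L+1}
 \le NA\,8^{-L}\le C2^{-L}.
\]

Divide $I$ into consecutive intervals $I_1,\dots,I_n$ of length at most $c_0\zeta^2$, with $n$ independent of $N$. Let $y_m=\|\Omega_N\|_{L^\infty_{I_m}\cH^1_\zeta}$ and $y_0=\|\Omega_N(0)\|_{\cH^1_\zeta}=0$. Proposition \ref{stab} on $I_m$, together with \eqref{interp}, gives $y_m^2\le C(y_{m-1}+2^{-L})$. By induction,
\[
 \|\Omega_N\|_{L^\infty_I\cH^1_\zeta}\le C2^{-\varepsilon L},\qquad\varepsilon=2^{-n}.
\]
Lemma \ref{crude} gives $\|(B_N\Theta)^{(k)}\|\le N(\|\theta^{(k)}\|+\|\theta^{(k+1)}\|)$ for $k\le L$. Since $\xi<1$, both norms in the proposition are thus at most $CN\zeta^{-K}2^{-\varepsilon L}$. This tends to zero, because $K=o(L)$ and $\log N=o(L)$.
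\end{proof}

\subsection{Proof of Theorem \ref{main}}

In the Banach space $C(I,\cH^1_\xi)\times L^2_I\cH^1_\xi$, consider
\[
 Y_N=\big(P_{\le K(N)}\Gamma^{\Phi_N},\,B_NP_{\le K(N)}\Gamma^{\Phi_N}\big),
 \qquad Y^J=(\Gamma^J,B\Gamma^J).
\]
By Propositions \ref{compare1} and \ref{compare2},
\[
 \limsup_{N\to\infty}\|Y_N-Y^J\|\le C_{\xi'}\|\Gamma_0-P_{\le J}\Gamma_0\|_{\cH^1_{\xi'}},
\]
and the right side tends to zero as $J\to\infty$. By the triangle inequality, $(Y_N)$ and $(Y^J)$ are Cauchy sequences with a common limit $(\Gamma,\Xi)$. Clearly $\Gamma(0)=\Gamma_0$.

Since $\cD\Gamma^J=B\Gamma^J\to\Xi$, the $k$-th component of $\Gamma^J$ converges in $X_k(I)$ for each $k$. Hence $\Gamma\in X(I)$ and $\cD\Gamma=\Xi$, while \eqref{Bcont} gives $\Xi=B\Gamma$. Thus $\Gamma$ solves \eqref{GP}, and \eqref{lim1} and \eqref{lim2} hold.

Finally, positivity is preserved under Hilbert-Schmidt limits. The trace bound follows from Lemma \ref{apriori} and Fatou's lemma, applied to the diagonal entries of $S^{(k)}\gamma^{(k)}_{\Phi_N}(t)$ in an orthonormal basis. \qed

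\section{Global Well-Posedness}

We now prove Theorem \ref{gwp}.

\subsection{Uniqueness}
Let $\Theta$ be the difference of two solutions in $\cW^1_{\xi_1}(\R)$, and suppose that $\Theta(t_0)=0$. Let $I=[t_0,t_0+c_0\xi_1^2]$. The only nonzero component of $(\cD-B)P_{\le J}\Theta$ is $(B\Theta)^{(J)}$. Apply Proposition \ref{stab} to $P_{\le J}\Theta$, and let $N\to\infty$ using Lemma \ref{consist}. This gives
\[
 \|P_{\le J}\Theta\|_{L^\infty_I\cH^1_{\xi_1/4}}
 \le C_{\xi_1}\,\xi_1^J\|(B\Theta)^{(J)}\|_{L^2_I\frh_J}.
\]
The right side tends to zero as $J\to\infty$, because $B\Theta\in L^2_I\cH^1_{\xi_1}$. So $\Theta=0$ on $I$, and by iteration on $[t_0,\infty)$. For earlier times, note that $\overline{\Theta(-t)}$ also solves \eqref{GP}.

\subsection{Existence}
As in \cite{CT}, we transport $\mu$ by the flow of
\[
 i\partial_tu=-\Delta u+|u|^2u,\qquad u(0)=\phi.
\]
We use the following standard facts; see \cite{Caz}, and \cite{KT} for the endpoint Strichartz estimate. This equation is globally well-posed in $H^1(\R^3)$. It conserves $\|u\|_{H^1}^2+\frac12\|u\|_{L^4}^4$. For compact $I$, the norm $\|u\|_{L^2_IW^{1,6}}$ is bounded in terms of $|I|$ and $\|\phi\|_{H^1}$.

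Since $\|\Gamma_0\|_{\frH^1_{\xi'}}=\int\sum_k(\xi'\|\phi\|_{H^1}^2)^kd\mu$ is finite, we have $\xi'\|\phi\|_{H^1}^2<1$ for $\mu$-almost every $\phi$. The conservation law and Sobolev's inequality then give $\|u(t)\|_{H^1}^2\le a\|\phi\|_{H^1}^2$, where $a=1+C/\xi'$ and $C$ is absolute. For $\xi_1\le\xi'/(2a)$, we obtain
\begin{equation}\label{nls}
 \xi_1\|u(t)\|_{H^1}^2\le\tfrac12\xi'\|\phi\|_{H^1}^2\le\tfrac12.
\end{equation}
Define $\gamma^{(k)}(t)=\int(|u(t)\ra\la u(t)|)^{\otimes k}d\mu(\phi)\ge0$. By \eqref{nls} and dominated convergence, $\Gamma\in C(\R,\cH^1_{\xi_1})$ and $\|\Gamma(t)\|_{\cH^1_{\xi_1}}\le\|\Gamma_0\|_{\frH^1_{\xi'}}$.

By H\"older's inequality,
$\||u|^2u\|_{L^2_IH^1}\le C\|u\|_{L^\infty_IL^6}^2\|u\|_{L^2_IW^{1,6}}\le C_I$,
uniformly in $\phi$. By the Leibniz rule, $((|u\ra\la u|)^{\otimes k})_k$ therefore solves \eqref{GP}, and its $k$-th component is bounded in $X_k(I)$ uniformly in $\phi$. By \eqref{Bcont}, the average $\Gamma$ solves \eqref{GP} as well, and
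\[
 \xi_1^k\|(B^\pm\Gamma)^{(k)}\|_{L^2_I\frh_k}
 \le k\,\xi_1^k\int\||u|^2u\|_{L^2_IH^1}\|u\|_{L^\infty_IH^1}^{2k-1}\,d\mu
 \le C_I\,k\,2^{-k}.
\]
Summing over $k$ shows that $\Gamma\in\cW^1_{\xi_1}(\R)$. \qed

\section{Global derivation of the GP hierarchy}\label{sec-global}

We show that the conclusions of Theorem \ref{main} hold for every $T>0$ if $\xi\le1/(8A)$.

Our proof used only two properties of the data: the bound \eqref{energy}, which is conserved in time, and the convergence of $P_{\le L}\Gamma^{\Phi_N}(0)$ in $\cH^1_{\xi'}$. Suppose that $\gamma^{(k)}_{\Phi_N}(t_0)$ converges in $\frh_k$ for each $k$, as it does for $t_0=0$. By Lemma \ref{apriori} and dominated convergence, $P_{\le L}\Gamma^{\Phi_N}(t_0)$ converges in $\cH^1_{1/(2A)}$. The proof therefore applies on $[t_0,t_0+c_0/(2A)^2]$, with $1/(2A)$ in place of $\xi'$. In particular, each marginal converges at the right endpoint of this interval. Finitely many such steps cover $[0,T]$.

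\appendix

\section{The space-time estimate}\label{app}

We prove \eqref{KM}. The estimate, and its reduction to integrals over planes and spheres, are due to Klainerman and Machedon \cite{KM}.

Passing to adjoint kernels exchanges $B^+_{1;2}$ and $B^-_{1;2}$, so we treat only $B^+_{1;2}$. The variable $x_1'$ then plays no role. Let $p_1,p_2,p_3$ be the frequencies of $x_1,x_2,x_2'$, and let $\omega=|p_1|^2+|p_2|^2-|p_3|^2$. By Plancherel's theorem in $(t,x_1)$ and Cauchy-Schwarz, it suffices to bound
\[
 \mathcal J(\tau,p)=\la p\ra^2\int
 \frac{\delta(p-p_1-p_2+p_3)\,\delta(\tau-\omega)}{\la p_1\ra^2\la p_2\ra^2\la p_3\ra^2}
 \,dp_1\,dp_2\,dp_3
\]
uniformly in $\tau$ and $p$.

Split the domain into six regions according to the order of the $|p_i|$. In each region, rename the frequencies $q,y,z$ so that $|q|\le|y|\le|z|$, and eliminate $z$ with the first delta function. Fix $q\ne p$, and let $m=\la p\ra+\la q\ra$. Then $|p-q|\le m\le4\la z\ra$. We claim that
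\begin{equation}\label{inner}
 \int_{|q|\le|y|\le|z|}\frac{\delta(\tau-\omega)}{\la y\ra^2\la z\ra^2}\,dy
 \le\frac C{|p-q|\,m^{3/2}\la q\ra^{1/2}}.
\end{equation}

A plane or sphere $\Sigma$ has area at most $4\pi s^2$ inside any ball of radius $s$. Since $\la y\ra^{-2}\la z\ra^{-2}\le8m^{-3/2}\la y\ra^{-5/2}$, a dyadic decomposition in $\la y\ra$ gives
\begin{equation}\label{surf}
 \int_{\Sigma\cap\{|q|\le|y|\le|z|\}}\frac{d\sigma(y)}{\la y\ra^2\la z\ra^2}
 \le\frac C{m^{3/2}\la q\ra^{1/2}}.
\end{equation}
If $q$ is $p_1$ or $p_2$, then $\omega$ is affine in $y$, with $|\nabla_y\omega|=2|p-q|$. In this case \eqref{inner} follows from \eqref{surf}.

If $q=p_3$, then $y+z=p+q$. The level set $\{\omega=\tau\}$, if nonempty, is a sphere of radius $r=|y-z|/2$, on which $|\nabla_y\omega|=4r$. For $r\ge m/16$, \eqref{inner} again follows from \eqref{surf}. For $r<m/16$, we have $\la y\ra\ge\la z\ra-2r\ge m/8$. The left side of \eqref{inner} is then at most $Crm^{-4}\le Cm^{-3}$, which proves the claim.

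Consequently,
\[
 \mathcal J(\tau,p)\le C\la p\ra^2\int_{\R^3}
 \frac{dq}{|p-q|\,\la q\ra^{5/2}(\la p\ra+\la q\ra)^{3/2}}.
\]
For $|p|\le1$, this is at most $C\int|p-q|^{-1}\la q\ra^{-4}dq\le C$. For $|p|\ge1$, the substitution $q=|p|w$ bounds it by
\[
 C\int_{\R^3}\frac{dw}{|e-w|\,|w|^{5/2}(1+|w|)^{3/2}},\qquad e=p/|p|,
\]
which is finite and independent of $e$. \qed

\end{document}
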